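\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tmax}{t_{\max}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\real}{Re}

\begin{document}

\title{The Wigner-Poisson-Fokker-Planck system:\\
a short proof of global-in-time existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arnold, Dhamo and Manzini that the
Wigner-Poisson-Fokker-Planck system in three dimensions has a unique global
mild solution in a velocity-weighted $L^2$-space. Their dispersive hypothesis
on the initial state turns out to be unnecessary.

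In Fourier variables the linear evolution is explicit and the electric field
is controlled by a single integral. We estimate this integral in two ways, one
of them by Hardy's inequality. Two energy inequalities and Gronwall's lemma
then exclude blow-up.
\end{abstract}

\section{Introduction}

This note contains a short, self-contained proof that the three-dimensional
Wigner-Poisson-Fokker-Planck (WPFP) system is globally solvable in the real
Hilbert space
\[
 X:=L^2\big(\R^6;(1+|v|^2)^2\,dx\,dv\big).
\]
The system models charged quantum particles in contact with a heat bath. Its
unknown is the Wigner function $w(x,v,t)$, $x,v\in\R^3$, and it reads
\begin{equation}\label{wpfp}
 w_t=Aw+\Theta[V]w,\qquad -\Delta_xV=n[w]:=\int_{\R^3}w\,dv,\qquad w(0)=w_0 .
\end{equation}
Here
\[
 Au:=-v\cdot\nabla_xu+\beta\diver_v(vu)+\sigma\Delta_vu
      +2\gamma\diver_v\nabla_xu+\alpha\Delta_xu ,
\]
and $\Theta[V]$ multiplies the Fourier transform in $v$, with dual variable
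$\eta$, by $i\,\delta V$, where
$\delta V(x,\eta):=V(x+\frac\eta2)-V(x-\frac\eta2)$. We assume
\begin{equation}\label{coeff}
 \beta\ge0,\qquad \alpha,\sigma>0,\qquad \alpha\sigma>\gamma^2 .
\end{equation}
Neither the physical condition $\alpha\sigma\ge\gamma^2+\beta^2/16$ nor the
sign of the Coulomb coupling will be used.

Since $w$ changes sign, mass and energy give no control of the solution. The
$L^2$-norm is controlled, but it does not bound the density $n[w]$. Earlier
work deals with this problem as follows.

\smallskip
a) Kinetic $L^1$-theories for WPFP were developed in \cite{ALMS} (local in
time) and \cite{CLN} (global in time, for positive density matrices). In
\cite{AS} the equation is solved for the density matrix itself.

\smallskip
b) For the classical Vlasov-Poisson and Vlasov-Poisson-Fokker-Planck systems,
the field $E=\nabla V$ can be estimated by inserting Duhamel's formula into the
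density and using the dispersion of free transport \cite{LP,Bou,CP}.

\smallskip
c) Arnold, Dhamo and Manzini \cite[Theorem 4.1]{ADM} carried this method over
to \eqref{wpfp}. Put $\vartheta(t):=\int_0^te^{-\beta s}ds$. They obtained a
unique global mild solution for those $w_0\in X$ which satisfy, for some
$\omega\in[0,1)$ and every $T>0$,
\begin{equation}\label{A}\tag{A}
 \Big\|\int w_0(x-\vartheta(t)v,v)\,dv\Big\|_{L^{6/5}(\R^3_x)}
 \le C_T\,\vartheta(t)^{-\omega},\qquad 0<t\le T .
\end{equation}
This is the theorem that we reprove.

\smallskip
d) In \cite{ADM2} the same authors gave an $L^2$-theory that also covers
hypoelliptic diffusion. There the dispersive estimate serves to redefine the
potential, non-locally in time.

\medskip
From \cite{ADM} we take the estimates on $\delta V$, the splitting of the field
into a free part and a remainder, the $L^2$-dispersive bound, and the use of
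energy inequalities for $w$ and $vw$. All of these are proved below. Three
changes shorten the argument.

First, we work with the explicit Fourier formula for the linear flow
(cf.\ \cite{SCDM}). It replaces the adjoint and maximal-domain analysis of $A$
and the pointwise bounds on the Green's function. The density is read off
along the rays $\eta=\vartheta(t)k$, as is customary in Landau damping
(cf.\ \cite{MV}). The dispersive bound then reduces to the Cauchy--Schwarz
inequality, with no singular integrals and no divergence form of $\Theta$.

Second, we let the nonlinearity take values in a space of negative order, as
in semilinear parabolic theory \cite{He}. One contraction in $C([0,T];X)$ then
gives the local solution, and shows that it persists while $\|n[w]\|_2$ is
bounded. No energy estimate for $|v|^2w$ is needed.

Third, Hardy's inequality gives a second bound on the field, in terms of
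$\|n[w]\|_2\|vw\|_2$ (Lemma \ref{lem:field}). This is the main new ingredient.
It controls the density, and it shows directly that the remainder field lies
in $L^2$, for which \cite{ADM} solves a separate Volterra equation. It also
handles a free field that is only in $L^6$, so \eqref{A} can be dropped.

\medskip
Section 2 treats the nonlinear term and the linear flow. The local solution is
constructed in \S3. In \S4 we state the main theorem and prove it by a-priori
estimates.

\section{The functional setting}

We write $\|\cdot\|_p$ for the $L^p$-norm in all space, velocity or Fourier
variables, and $\jp\xi:=(1+|\xi|^2)^{1/2}$. The unitary Fourier transform of
$u(x,v)$ in $v$ is $\tilde u(x,\eta)$, and the one in all variables is
$\hat u(\xi)$, $\xi=(k,\eta)$. Constants $c,C>0$ may depend on the coefficients,
on Sobolev exponents, and on a finite upper bound $T$ for all times considered.
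We use the Sobolev embeddings
\[
 \dot H^1\subset L^6,\qquad H^{1/2}\subset L^3,\qquad H^2\subset L^\infty
 \qquad\text{on }\R^3,
\]
and Hardy's inequality
\begin{equation}\label{hardy}
 \int_{\R^3}\frac{|f(k)|^2}{|k-\ell|^2}\,dk\le4\int_{\R^3}|\nabla f(k)|^2\,dk,
 \qquad f\in H^1(\R^3),\ \ell\in\R^3 .
\end{equation}

\subsection{State spaces and the potential term}

For $r\in\R$ let $X^r$ be the space of real tempered distributions with
\[
 \|u\|_{X^r}^2:=\sum_{|j|\le2}\big\|\jp\xi^r\partial_\eta^j\hat u\big\|_2^2<\infty .
\]
The real Schwartz space $\cS$ is dense in $X^r$. Up to equivalent norms,
$X^0=X$ and $X^1=\{u\in X:\nabla_xu,\nabla_vu\in X\}$; we give $X$ the norm of
$X^0$. Since $(1+|v|^2)^{-1}\in L^2(\R^3)$, every $u\in X$ satisfies
\begin{equation}\label{density}
 \|n[u]\|_2\le C\|u\|_X,\qquad \widehat{n[u]}(k)=(2\pi)^{3/2}\hat u(k,0).
\end{equation}

The field and the potential difference generated by a real density
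$\rho\in L^2(\R^3)$ are given by
\begin{equation}\label{defs}
 \hat E_\rho(k)=\frac{ik}{|k|^2}\hat\rho(k),\qquad
 \delta V_\rho(x,\eta)=\frac{2i}{(2\pi)^{3/2}}\int e^{i\ell\cdot x}
 \sin\Big(\frac{\ell\cdot\eta}2\Big)\frac{\hat\rho(\ell)}{|\ell|^2}\,d\ell .
\end{equation}
Thus $\delta V_\rho$ is the convolution of $\rho$ with a difference of two
translated Newton kernels, as in \cite{ADM}. It is real and odd in $\eta$. We
write $\Theta_\rho$ for the corresponding operator,
$\widetilde{\Theta_\rho u}=i\,\delta V_\rho\,\tilde u$, which is linear in $\rho$.
By scaling, $\int\sin^2(\ell\cdot\eta/2)|\ell|^{-4}d\ell=C|\eta|$. Hence
\begin{gather}
 |\delta V_\rho(x,\eta)|\le C|\eta|^{1/2}\|\rho\|_2,\qquad
 \|E_\rho\|_6\le C\|\nabla E_\rho\|_2=C\|\rho\|_2,\label{pot}\\
 \nabla_\eta\delta V_\rho(x,\eta)
 =\tfrac12\big(E_\rho(x+\tfrac\eta2)+E_\rho(x-\tfrac\eta2)\big).\label{grad}
\end{gather}
The next lemma is a variant of \cite[Proposition 2.6]{ADM}.

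\begin{lemma}\label{lem:theta}
For $\rho\in L^2(\R^3)$,
\[
 \|\Theta_\rho u\|_{X^{-1/2}}\le C\|\rho\|_2\|u\|_X,\qquad
 \|\Theta_\rho u\|_X\le C\|\rho\|_2\|u\|_{X^1}.
\]
\end{lemma}

\begin{proof}
Fix $x$. By \eqref{pot} and \eqref{grad}, both
$\|\nabla_\eta\delta V_\rho\|_{L^6_\eta}$ and
$\|\nabla^2_\eta\delta V_\rho\|_{L^2_\eta}$ are at most $C\|\rho\|_2$. For
$|j|\le2$, the Leibniz rule and H\"older's inequality give
\begin{align*}
 \big\|\partial_\eta^j(\delta V_\rho\tilde u)
       -\delta V_\rho\,\partial_\eta^j\tilde u\big\|_{L^2_\eta}
 &\le C\|\rho\|_2\big(\|\tilde u\|_{L^3_\eta}+\|\nabla_\eta\tilde u\|_{L^3_\eta}
      +\|\tilde u\|_{L^\infty_\eta}\big)\\
 &\le C\|\rho\|_2\|\tilde u\|_{H^2_\eta}.
\end{align*}
The remaining term satisfies
$|\delta V_\rho\,\partial_\eta^j\tilde u|\le
C\|\rho\|_2\jp\eta^{1/2}|\partial_\eta^j\tilde u|$.
Both claims follow by integrating in $x$, since $\jp\eta\le\jp\xi$.
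\end{proof}

\subsection{The linear equation}

In Fourier variables $A$ is of first order:
\begin{equation}\label{Ahat}
 \widehat{Au}=(k-\beta\eta)\cdot\nabla_\eta\hat u-q\,\hat u,\qquad
 q(k,\eta):=\alpha|k|^2+2\gamma k\cdot\eta+\sigma|\eta|^2 ,
\end{equation}
and $q(\xi)\ge c|\xi|^2$ by \eqref{coeff}. The vector field $(0,k-\beta\eta)$
has the flow $\Phi_t(k,\eta)=(k,e^{-\beta t}\eta+\vartheta(t)k)$. We therefore
define $S(t)$, $t\ge0$, by
\begin{equation}\label{S}
 \widehat{S(t)u}(\xi):=e^{-Q_t(\xi)}\,\hat u(\Phi_t\xi),\qquad
 Q_t(\xi):=\int_0^tq(\Phi_s\xi)\,ds .
\end{equation}
The linear maps $\Phi_t^{\pm1}$ are uniformly bounded for $t\le T$. So $Q_t$ is
a quadratic form with
\begin{equation}\label{Q}
 ct|\xi|^2\le Q_t(\xi)\le Ct|\xi|^2 .
\end{equation}
As an operator in $X$, $A$ may be given any domain between $\cS$ and
$\{u\in X:Au\in X\}$, for instance that of \cite{ADM}.

\begin{lemma}\label{lem:S}
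$S(t)$ is a $C_0$ semigroup on each $X^r$, and
\begin{equation}\label{smooth}
 \|S(t)u\|_{X^{r+a}}\le Ct^{-a/2}\|u\|_{X^r},\qquad a\ge0,\quad 0<t\le T .
\end{equation}
Its generator on $X$ is the closure $\overline A$ of $A$.
\end{lemma}

\begin{proof}
By \eqref{Q} the coefficients of $Q_t$ are $O(t)$. Hence, for $|j|\le2$,
\[
 \jp\xi^a\big|\partial_\eta^je^{-Q_t(\xi)}\big|
 \le C\jp\xi^a(1+t|\xi|^2)e^{-ct|\xi|^2}\le Ct^{-a/2}.
\]
Moreover $\partial_\eta^j(\hat u\circ\Phi_t)
=e^{-|j|\beta t}(\partial_\eta^j\hat u)\circ\Phi_t$. The Leibniz rule and the
substitution $\xi\mapsto\Phi_t\xi$ now give \eqref{smooth}. The semigroup law
follows from $Q_{t+s}=Q_t+Q_s\circ\Phi_t$. For $u\in\cS$ the map
$t\mapsto S(t)u$ is smooth with values in $\cS$, and its derivative is
$AS(t)u=S(t)Au$ by \eqref{Ahat}. Strong continuity follows by density.

Let $G$ be the generator on $X$. A dense subspace that is contained in $D(G)$
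and invariant under the semigroup is a core for $G$
\cite[Proposition II.1.7]{EN}. Thus $G=\overline{A|_{\cS}}$, and it remains to
check that $A\subset G$. By \eqref{Ahat} and \eqref{S}, the operators
$A:X\to H^{-2}(\R^6)$ and $S(s):H^{-2}\to H^{-2}$ are bounded, uniformly for
$s\le T$. So the identity $S(t)u-u=\int_0^tS(s)Au\,ds$ extends from $\cS$ to
all $u\in X$. If $Au\in X$, it shows that $u\in D(G)$ and $Gu=Au$.
\end{proof}

\section{The local-in-time solution}

Lemmata \ref{lem:theta} and \ref{lem:S} combine to give
\begin{equation}\label{bil}
 \|S(\tau)\Theta_\rho u\|_{X^1}\le C\tau^{-3/4}\|\rho\|_2\|u\|_X,
 \qquad 0<\tau\le T .
\end{equation}
A \emph{mild solution} of \eqref{wpfp} on $[0,T]$ is a function
$w\in C([0,T];X)$ with
\begin{equation}\label{mild}
 w(t)=S(t)w_0+\int_0^tS(t-s)\,\Theta_{n[w(s)]}w(s)\,ds .
\end{equation}
The solutions of \cite{ADM} are the mild solutions that belong to
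\[
 Y_T:=\Big\{w\in C([0,T];X):\ \nabla_vw\in C((0,T];X),\
 \sup_{0<t\le T}t^{1/2}\|\nabla_vw(t)\|_X<\infty\Big\}.
\]
One form of Gronwall's lemma will serve throughout.

\begin{lemma}\label{lem:G}
Let $T<\infty$, $a\ge0$ and $0\le d\in L^2(0,T)$. Let $y\ge0$ be measurable and
locally bounded on $[0,T)$, with
\[
 y(t)\le a+C\int_0^t\big((t-s)^{-3/4}+d(s)\big)\,y(s)\,ds,\qquad 0\le t<T .
\]
Then $y\le C'a$ on $[0,T)$ for some $C'<\infty$.
\end{lemma}

\begin{proof}
The kernel is bounded in $L^{5/4}(0,t)$, uniformly in $t$. By H\"older's
inequality, $y(t)^5\le16a^5+C''\int_0^ty^5\,ds$, and the usual Gronwall lemma
applies.
\end{proof}

\begin{prop}\label{prop:local}
For each $w_0\in X$ there is a unique maximal mild solution
$w\in C([0,\tmax);X)$, $0<\tmax\le\infty$. For every $T<\tmax$ we have
\begin{equation}\label{reg}
 w\in Y_T\cap C((0,T];X^1),\qquad \Theta_{n[w]}w\in L^1(0,T;X).
\end{equation}
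If $\tmax<\infty$, then $\|n[w(t)]\|_2$ is unbounded on $[0,\tmax)$.
\end{prop}

\begin{proof}
For $z,u\in C([0,T];X)$ put
\[
 N(z,u)(t):=\int_0^tS(\tau)\,\Theta_{n[z(t-\tau)]}u(t-\tau)\,d\tau .
\]
By \eqref{density}, \eqref{bil} and dominated convergence,
$N(z,u)\in C([0,T];X^1)$ and
\[
 \|N(z,u)(t)\|_{X^1}\le Ct^{1/4}\sup_{[0,T]}\|z\|_X\,\sup_{[0,T]}\|u\|_X .
\]
Choose $R=C\|w_0\|_X$ so that $\|S(t)w_0\|_X\le R/2$ for $t\le1$. If $T\le1$ and
$T^{1/4}R$ is small enough, $w\mapsto S(\cdot)w_0+N(w,w)$ is a contraction of
the closed ball of radius $R$ in $C([0,T];X)$. This gives a solution for a time
that depends only on $\|w_0\|_X$. For two solutions $w,w'$ on $[0,T]$, the
function $y=\|w-w'\|_X$ satisfies Lemma \ref{lem:G} with $a=0$, so $w=w'$.
Restarting the construction yields the maximal solution, and $\|w(t)\|_X$ is
unbounded if $\tmax<\infty$.

Since $w=S(\cdot)w_0+N(w,w)$, Lemma \ref{lem:S} shows that $w\in C((0,T];X^1)$
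and that $t^{1/2}\|w(t)\|_{X^1}$ is bounded on $(0,T]$. With Lemma
\ref{lem:theta} this gives \eqref{reg}.

Finally, suppose that $\tmax<\infty$ and that $\|n[w(t)]\|_2$ is bounded. Then
\eqref{bil} and \eqref{mild} give
$\|w(t)\|_X\le C\|w_0\|_X+C\int_0^t(t-s)^{-3/4}\|w(s)\|_X\,ds$.
By Lemma \ref{lem:G}, $\|w(t)\|_X$ is bounded, a contradiction.
\end{proof}

\section{A-priori estimates and the global-in-time solution}

Our main result contains \cite[Theorem 4.1]{ADM}, which is the special case of
initial states satisfying \eqref{A}.

\begin{theorem}\label{thm:main}
Assume \eqref{coeff}. For every $w_0\in X$ the WPFP system \eqref{wpfp} has a
unique global mild solution $w\in C([0,\infty);X)$. It belongs to $Y_T$ for all
$0<T<\infty$.
\end{theorem}

Let $w$ be the maximal solution and $n:=n[w]$. Fix a finite $T\le\tmax$. By
Proposition \ref{prop:local}, it suffices to bound $\|n(t)\|_2$ on $[0,T)$.
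From now on constants may also depend on $\|w_0\|_X$. Following \eqref{mild},
we split $n=n_0+n_1$ with
\begin{equation}\label{split}
 n_0(t):=n[S(t)w_0],\qquad
 n_1(t):=\int_0^tn\big[S(t-s)\Theta_{n(s)}w(s)\big]\,ds ,
\end{equation}
and we write $E_i:=E_{n_i}$. By \eqref{density}, \eqref{pot} and
\eqref{smooth}, the free part satisfies
\begin{equation}\label{free}
 \|n_0(t)\|_2+\|E_0(t)\|_6\le C,\qquad 0\le t<T .
\end{equation}

\subsection{Estimates for the electric field}

The following lemma estimates the field generated by the integrand in
\eqref{split}. Its first bound corresponds to \cite[Lemma 4.6]{ADM}.

\begin{lemma}\label{lem:field}
Let $\rho\in L^2(\R^3)$, $u\in X$, $0<\tau\le T$ and
$\mu:=n[S(\tau)\Theta_\rho u]$. Then, for $0\le r\le1$,
\begin{align}
 \|E_\mu\|_{H^r}&\le C\tau^{-(1+r)/2}\,\|E_\rho\|_2\,\|u\|_2
   \qquad\text{if }E_\rho\in L^2,\label{f1}\\
 \|E_\mu\|_{H^r}&\le C\tau^{(1-r)/2}\,\|\rho\|_2\,\|vu\|_2 .\label{f2}
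\end{align}
\end{lemma}

\begin{proof}
The map $u\mapsto\mu$ is continuous from $X$ to $L^2$ by \eqref{bil}. By density
and Fatou's lemma we may therefore take $u\in\cS$. Then \eqref{defs} gives
\[
 \widehat{\Theta_\rho u}(k,\eta)=-\frac2{(2\pi)^{3/2}}\int
 \sin\Big(\frac{\ell\cdot\eta}2\Big)\frac{\hat\rho(\ell)}{|\ell|^2}\,
 \hat u(k-\ell,\eta)\,d\ell ,
\]
which is a continuous function. Put $\vartheta:=\vartheta(\tau)$, so that
$c\tau\le\vartheta\le\tau$. By \eqref{density} and \eqref{S},
\[
 \hat\mu(k)=(2\pi)^{3/2}e^{-Q_\tau(k,0)}\,\widehat{\Theta_\rho u}(k,\vartheta k).
\]
Using \eqref{Q} and $2|\sin(\vartheta\,\ell\cdot k/2)|\le\tau|\ell||k|$, we obtain
\[
 |\hat E_\mu(k)|=\frac{|\hat\mu(k)|}{|k|}\le\tau e^{-c\tau|k|^2}I(k),\qquad
 I(k):=\int\frac{|\hat\rho(k-\ell)|}{|k-\ell|}\,|\hat u(\ell,\vartheta k)|\,d\ell .
\]
Hence $\|E_\mu\|_{H^r}\le C\tau^{1-r/2}\|I\|_2$.

We apply the Cauchy--Schwarz inequality to $I(k)$ in two ways. Grouping the
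factor $|k-\ell|^{-1}$ with $\hat\rho$ gives
\[
 \|I\|_2^2\le\|E_\rho\|_2^2\iint|\hat u(\ell,\vartheta k)|^2\,dk\,d\ell
 =\vartheta^{-3}\|E_\rho\|_2^2\|u\|_2^2 ,
\]
which proves \eqref{f1}. Grouping it with $\hat u$, and using \eqref{hardy} in
$k$ for each fixed $\ell$, gives
\begin{align*}
 \|I\|_2^2&\le\|\rho\|_2^2\iint\frac{|\hat u(\ell,\vartheta k)|^2}{|k-\ell|^2}\,dk\,d\ell\\
 &\le4\vartheta^2\|\rho\|_2^2\iint|(\nabla_\eta\hat u)(\ell,\vartheta k)|^2\,dk\,d\ell
 =4\vartheta^{-1}\|\rho\|_2^2\|vu\|_2^2 ,
\end{align*}
which proves \eqref{f2}.
\end{proof}

\subsection{Estimates for the $L^2$-norms of $w$ and $vw$}

We abbreviate
\[
 d(t):=\|w(t)\|_{H^1(\R^6)},\qquad m(t):=\|vw(t)\|_2,\qquad
 e(t):=\|E_1(t)\|_{H^{1/2}(\R^3)} .
\]
Applying \eqref{f2} with $r=1$ in \eqref{split} gives
\begin{equation}\label{E1}
 \|E_1(t)\|_{H^1}\le C\int_0^t\|n(s)\|_2\,m(s)\,ds .
\end{equation}
In particular $e$, like $m$, is locally bounded on $[0,T)$.

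\begin{lemma}\label{lem:energy}
For $0\le t<T$,
\begin{gather}
 \|w(t)\|_2^2+\int_0^td(s)^2\,ds\le C,\label{e0}\\
 m(t)^2\le C+C\int_0^t\big(m^2+d\,(1+e)\,m\big)\,ds .\label{e1}
\end{gather}
\end{lemma}

\begin{proof}
Let $p(v)=1$ or $p(v)=|v|^2$. For $u\in\cS$, integration by parts gives
\[
 2\iint p\,u\,Au=\iint(3\beta p-\beta v\cdot\nabla p+\sigma\Delta p)\,u^2
 -2\iint p\;q(\nabla_xu,\nabla_vu).
\]
Put $g:=\Theta_nw$, so that $w(t)=S(t)w_0+\int_0^tS(t-s)g(s)\,ds$. We claim that
\begin{gather}
 \|w(t)\|_2^2+c\int_0^t\|\nabla_{x,v}w\|_2^2\,ds
 \le\|w_0\|_2^2+\int_0^t\Big(3\beta\|w\|_2^2+2\iint gw\Big)ds,\label{i0}\\
 m(t)^2\le m(0)^2+\int_0^t\Big(\beta m^2+6\sigma\|w\|_2^2
 +2\iint|v|^2gw\Big)ds .\label{i1}
\end{gather}
Indeed, by \eqref{reg} we can approximate $w_0$ in $X$ by elements of $\cS$,
and $g$ in $L^1(0,t;X)$ by elements of $C([0,t];\cS)$. Duhamel's formula then
defines solutions of the linear inhomogeneous equation in $C^1([0,t];\cS)$,
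which satisfy \eqref{i0} and \eqref{i1} by the identity above. They converge to
$w$ in $C([0,t];X)$, and the gradient term is weakly lower semicontinuous. This
proves the claim.

For positive times $w\in X^1$. Since $\delta V_n$ is real, Plancherel's theorem
gives $\iint gw=\real\iint i\,\delta V_n|\tilde w|^2=0$. So \eqref{e0} follows
from \eqref{i0} and Gronwall's lemma. For the same reason,
\[
 \iint|v|^2gw
 =\real\iint\nabla_\eta(i\,\delta V_n\tilde w)\cdot\overline{\nabla_\eta\tilde w}
 =\real\iint i\,\tilde w\,\nabla_\eta\delta V_n\cdot\overline{\nabla_\eta\tilde w}
 \le\|\tilde w\,\nabla_\eta\delta V_n\|_2\,m .
\]
For fixed $\eta$, \eqref{grad} and \eqref{free} give
\[
 \|\tilde w\,\nabla_\eta\delta V_n\|_{L^2_x}
 \le\|E_0\|_6\|\tilde w\|_{L^3_x}+\|E_1\|_3\|\tilde w\|_{L^6_x}
 \le C(1+e)\|\tilde w\|_{H^1_x}.
\]
Hence $\|\tilde w\,\nabla_\eta\delta V_n\|_2\le C(1+e)\,d$, and \eqref{i1}
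yields \eqref{e1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In \eqref{split} write $\Theta_nw=\Theta_{n_0}w+\Theta_{n_1}w$. With $r=\frac12$,
apply \eqref{f2} to the first term and \eqref{f1} to the second. Since
$\|n_0\|_2$ and $\|w\|_2$ are bounded by \eqref{free} and \eqref{e0}, we get
\[
 e(t)\le C\int_0^t\big(m(s)+(t-s)^{-3/4}e(s)\big)\,ds .
\]
By the Cauchy--Schwarz inequality, the same holds with $e^2,m^2$ in place of
$e,m$. Adding \eqref{e1}, we find that $y:=1+e^2+m^2$ satisfies
\[
 y(t)\le C+C\int_0^t\big((t-s)^{-3/4}+d(s)\big)\,y(s)\,ds .
\]
As $d\in L^2(0,T)$ by \eqref{e0}, Lemma \ref{lem:G} shows that $m$ is bounded on
$[0,T)$. Now \eqref{free} and \eqref{E1} give
\[
 \|n(t)\|_2\le\|n_0(t)\|_2+\|\nabla E_1(t)\|_2\le C+C\int_0^t\|n(s)\|_2\,ds ,
\]
so $\|n(t)\|_2$ is bounded on $[0,T)$. If $\tmax$ were finite, the choice
$T=\tmax$ would contradict Proposition \ref{prop:local}. Thus $\tmax=\infty$.
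Uniqueness and $w\in Y_T$ are part of that proposition.
\end{proof}

\begin{remark}
Condition \eqref{A} is a genuine restriction in $X$. For
$w_0=\jp x^{-2}e^{-|v|^2}\in X$ and fixed $t$, the integral in \eqref{A} is at
least $c\jp x^{-2}$, which does not belong to $L^{6/5}(\R^3)$.
\end{remark}

\end{document}
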